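\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\usepackage{amsmath,amssymb}

\newcommand\calT{\mathcal{T}}
\newcommand\calD{\mathcal{D}}
\newcommand\calA{\mathcal{A}}
\newcommand\calL{\mathcal{L}}
\newcommand\calM{\mathcal{M}}
\newcommand\opt{\mathit{opt}}
\newcommand\code{\mathit{code}}
\newcommand\PSpace{\textsc{PSpace}}
\newcommand\NL{\textsc{NL}}

\title{Optimal Approximate Determinisation of Finite Transducers}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\ccsdesc{Theory of computation~Transducers}
\keywords{Finite state transducers, Edit distance, Determinisation, Helly-type theorems}
\hideLIPIcs
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
A rational function is sequential if some input-deterministic finite transducer computes it. Filiot, Jecker, Madnani and Sunny showed how to decide whether a rational function lies at finite edit distance from a sequential one, and left open the variant in which a bound $k$ on the distance is given. We settle this variant for the Hamming, Levenshtein, longest common subsequence and Damerau--Levenshtein distances. It is \PSpace-complete when $k$ is part of the input, and \NL-complete for every fixed $k$. The distance to the nearest sequential function is either infinite or polynomial in the size of the transducer, and it can be computed in polynomial space. It is attained by a sequential transducer of doubly exponential size, and this blow-up is unavoidable. The result for fixed $k$ rests on a Helly-type theorem: if no sequential function is within distance $k$, then this is witnessed by a number of runs that depends only on $k$. Finally, we extend computability of the distance, and the \NL{} bound, to rational relations.
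\end{abstract}

\section{Introduction}

A finite transducer is a finite automaton whose transitions also write words. Such machines define the \emph{rational relations} and, when each input has at most one output, the \emph{rational functions}. Transducers that are deterministic on their input define the \emph{sequential functions}, which can be evaluated on a stream in constant memory.

\subparagraph*{Determinisation}
Some rational functions are not sequential. An example is $f_{\sf last}$, which maps $u\sigma$ to $\sigma u$ for $u\in\{a,b\}^*$ and $\sigma\in\{a,b\}$. Choffrut~\cite{Choffrut} characterised the transducers that define sequential functions by the \emph{twinning property}, a condition on pairs of runs that can be tested in polynomial time~\cite{BCPS}.

\subparagraph*{Approximate determinisation}
When a function is not sequential, one may accept a few errors in the output. For an edit distance $d$ and functions $f,g$ with the same domain, let $d(f,g)=\sup_u d(f(u),g(u))$. The main theorem of Filiot, Jecker, Madnani and Sunny~\cite{FJMS} states that, given a rational $f$, one can decide whether $d(f,g)<\infty$ for some sequential $g$. Their procedure takes polynomial time for the Hamming distance and doubly exponential time for the Levenshtein family.

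This theorem does not say how many errors are needed. For instance, $f_{\sf last}$ is at Levenshtein distance $2$ from the identity, but at distance $1$ from the sequential function $u\sigma\mapsto u$, which never gives the correct output. The \emph{threshold determinisation problem} asks, given $f$ and $k$, whether $d(f,g)\le k$ for some sequential $g$. It is left open in~\cite[Section~6]{FJMS}.

\subparagraph*{Contributions}
We show that the threshold problem is decidable and determine its complexity, for all four distances of~\cite{FJMS} (\Cref{thm:main}). It is \PSpace-complete, and the least achievable distance can be computed in polynomial space. An optimal sequential transducer of doubly exponential size exists, and doubly exponential size is sometimes necessary.

For every fixed $k$ the problem is \NL-complete, even when the alphabets are part of the input. To prove this we introduce a \emph{$k$-twinning property}, a condition on tuples of runs whose number depends only on $k$. It plays for $k$ errors the role that Choffrut's property plays for none. This result, and the computability of the least distance, also hold for transducers that are not functional (\Cref{thm:relations}).

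\subparagraph*{Other related works}
The distance between two \emph{given} transducers is computable if they are functional~\cite{AMS} or finite-valued~\cite{MS}. Dartois, H\'eam, Jecker and Vescovo~\cite{DHJV} determined the complexity of comparing two given transducers under the Hamming distance. Our problem instead asks for a sequential uniformiser of $\{(u,v)\mid d(f(u),v)\le k\}$. Sequential uniformisation is undecidable in general~\cite{CL}. It is decidable for finite-valued relations~\cite{FJLW}, but this relation is typically not finite-valued.

Several of our tools adapt known ideas. Bounding a lookahead by pumping comes from uniformisation and delay games~\cite{FJLW,HKT,KZ}. \Cref{lem:kernel} adapts the kernel for pairs of words of Das et al.~\cite{DGHKS}. Alon, Jin and Sudakov~\cite{AJS} proved that Hamming balls of radius $k$ have Helly number $2^{k+1}$. \Cref{thm:helly} is a statement of this kind, with a far larger constant, in which insertions and deletions are allowed and the common point must be chosen online. Other borrowed ideas are credited where they are used.

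\section{Preliminaries}

\subparagraph*{Words}
We write $[m]=\{1,\dots,m\}$. For a word $x$, we denote by $x[i]$ its $i$th letter, by $x(i,j]$ its factor at positions $i+1,\dots,j$, and by $x[..j]$ its prefix of length $j$, which is empty if $j\le0$. The prefix order is $\preceq$, and $x\wedge y$ is the longest common prefix. Positions $i\le 0$ hold a blank that differs from every letter.

\subparagraph*{Transducers}
A (real-time) \emph{transducer} $\calT=(Q,I,\Delta,F,\lambda)$ has a finite set of transitions $\Delta\subseteq Q\times A\times B^*\times Q$, initial states $I$, final states $F$ and a final output function $\lambda:F\to B^*$. The \emph{input} and \emph{output} of a run are the concatenations of the labels of its transitions. A run is \emph{initial} if it starts in $I$. The relation $R_\calT$ contains $(w,y\lambda(q))$ for each initial run with input $w$ and output $y$ that ends in some $q\in F$. The transducer is \emph{functional} if $R_\calT$ is a function. It is \emph{sequential} if it has one initial state and at most one transition per state and input letter.

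Useless states can be recognised in \NL, so we assume that $\calT$ is trim and that $R_\calT\neq\varnothing$. Throughout, $n$ bounds the number of states, $M\ge1$ bounds the output length of a transition, and
\[
C=n^2M,\qquad D=15C^3,\qquad \kappa=nD.
\]
We call $\calT$ \emph{balanced} if the outputs of two initial runs on the same input always differ in length by at most $C$. If every accessible cycle of the product $\calT\times\calT$ has two outputs of equal length, then removing cycles shows that $\calT$ is balanced. Otherwise, iterating a cycle makes the length differences unbounded.

\subparagraph*{Distances between words and word functions}
An edit distance counts the operations needed to turn one word into another. In the whole paper, $d$ is any one of the distances in \Cref{tab:dist}.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Distance & Notation & Operations\\\hline
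Hamming & $d_h$ & substitution\\
Longest common subsequence & $d_{lcs}$ & insertion, deletion\\
Levenshtein & $d_l$ & insertion, deletion, substitution\\
Damerau--Levenshtein & $d_{dl}$ & those of $d_l$, and swap of adjacent letters\\\hline
\end{tabular}
\caption{The four edit distances.}\label{tab:dist}
\end{table}

For a partial function $g:A^*\to B^*$ with the same domain as $R_\calT$, let $d(\calT,g)=\sup\{d(v,g(u))\mid (u,v)\in R_\calT\}$. We write $\opt(\calT)\in\mathbb N\cup\{\infty\}$ for the minimum of $d(\calT,g)$ over all such $g$ that are sequential.

We freely use the inequalities $\big||x|-|y|\big|\le d(x,y)$, $d_l\le 2d$ and $d(xx',yy')\le d(x,y)+d(x',y')$, together with the following two facts.

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item Removing the last letter (if any) of both $x$ and $y$ does not increase $d(x,y)$. The same holds for the first letter. In particular $d(px,py)=d(x,y)$.
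\item If $d(x,y)\le k$, there are factorisations $x=x_1\cdots x_r$ and $y=y_1\cdots y_r$ into possibly empty words of length at most $k+1$ such that $d(x,y)=\sum_i d(x_i,y_i)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For the first item it suffices to consider words at distance one. An operation that does not involve the last letter is kept. Otherwise, an insertion or deletion moves one position to the left or disappears, a substitution disappears, and a swap becomes a substitution.

For $d_h,d_{lcs},d_l$, the second item is the usual description by alignments, with pieces of length at most one. For $d_{dl}$, Lowrance and Wagner~\cite{LW} show that it suffices to add the pairs of pieces $(aub,bva)$, for letters $a,b$, at cost $|u|+|v|+1$.
\end{proof}

\subparagraph*{Matching}
We say that $x$ \emph{$k$-matches} $y$ if $d(x,y')\le k$ for some $y'\preceq y$. This depends only on $x$ and $y[..|x|+k]$. By \Cref{prop:basic}, if $x$ $k$-matches $y$ then so does every prefix of $x$.

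The \emph{window} of $y$ at $i$ is $y[i-k]\cdots y[i+k]$. For a letter $b$, let $\Gamma(b,y,i)=\{\delta\in[-k,k]\mid y[i+\delta]=b\}$. When $|y|\ge|x|+k$, the \emph{match word} of $x$ against $y$ is the sequence of the sets $\Gamma(x[i],y,i)$ for $i=1,\dots,|x|$.

\begin{lemma}\label{lem:match}
One can compute from $k$ a complete deterministic automaton $\calM_k$, whose language $\calL_k$ is closed under taking subsequences, with the following property. Over any alphabet, if $|y|\ge|x|+k$, then $x$ $k$-matches $y$ if and only if its match word against $y$ is in $\calL_k$.
\end{lemma}
\begin{proof}
A \emph{script} is a sequence of at most $k$ operations of $d$ applied to an infinite row of cells $1,2,\dots$. A cell \emph{survives} if it is never deleted or substituted. Its \emph{displacement} is then its final position minus its initial one. Let $\calL_k$ contain $\Gamma_1\cdots\Gamma_m$ if there is a script in which each surviving cell $i\le m$ has its displacement in $\Gamma_i$. Survival and displacement are first-order definable in $(\mathbb N,<)$ from the positions of the operations. Hence $\calL_k$ is effectively regular, by the B\"uchi--Elgot--Trakhtenbrot theorem.

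A script turning $x$ into a prefix of $y$ shows that the match word is in $\calL_k$. Conversely, take a script witnessing membership, and extend $y$ to an infinite word $Y$. We can choose the contents of the cells after $x$, and the letters written by the script, so that the result is $Y$. Thus some extension of $x$ $k$-matches $Y$. So does $x$, and therefore $x$ $k$-matches $y$.

It remains to show that a letter $\Gamma_i$ can be removed. Mark position $i$. We run a second script on the row without the marked position, copying the operations that do not involve the mark. A substitution at the mark is skipped. If the marked cell is swapped with a neighbour, the mark stays in place and the second script substitutes that neighbour. If the marked cell is deleted, the mark passes to the next cell and the second script deletes that cell. The second script has at most $k$ operations. A cell that survives it also survives the first script and never crosses the mark, so it has the same displacement in both.
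\end{proof}

\subparagraph*{Tables}
When $k$ is not fixed we need a summary of size polynomial in $k$. Let $\ell=2k+1$ and $|x|=|y|=m$. The \emph{graph} of $(x,y)$ has as vertices the pairs $(i,j)\in[0,m]^2$ with $|i-j|\le k$. It has an edge $(i,j)\to(i',j')$ of weight $d(x(i,i'],y(j,j'])$ whenever $i'-i$ and $j'-j$ lie in $[0,k+1]$. By \Cref{prop:basic}, $d(x[..i],y[..j])\le k$ if and only if a path of weight at most $k$ leads from $(0,0)$ to $(i,j)$. A vertex is a \emph{left port} if $i,j\le\ell$, and a \emph{right port} if $i,j\ge m-\ell$.

If $m\le2\ell$, the \emph{table} of $(x,y)$ is the pair itself. Otherwise it records the first and last $\ell$ letters of both words, and the least weight of a path from each left port to each right port, capped at $k+1$. Right ports are addressed relative to $(m,m)$, and $m$ is not recorded. One table is \emph{below} another if they record the same words and its weights are pointwise at most those of the other.

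An edge of the graph of $(xx',yy')$ that lies in neither the graph of $(x,y)$ nor that of $(x',y')$ has all its coordinates within $\ell$ of $|x|$. Hence the table of $(xx',yy')$ is a monotone function of the two tables, computable in polynomial time. It follows that the table of $(x,y[..|x|])$ and the next $k$ letters of $y$ determine whether $x$ $k$-matches $y$: pad $x$ with $k$ letters and inspect the right ports $(|x|,j)$.

\section{Trackers}

In this section we replace sequential transducers by maps that have unlimited memory but may fall only boundedly far behind the output. Unless stated otherwise, $\calT$ need not be functional.

An input word $w$ is \emph{live} if it has an initial run, and then $t(w)$ is the least output length of such a run. The map $t$ is monotone for $\preceq$. If $\calT$ is balanced, then $t(wa)\le t(w)+C+M$ for every letter $a$ with $wa$ live.

\begin{definition}[Tracker]
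Let $R$ be a set of initial runs of $\calT$. A \emph{$(k,L)$-tracker for $R$} is a $\preceq$-monotone map $\gamma$ from live words to $B^*$ such that $|\gamma(w)|=\max(0,t(w)-L)$, and $\gamma(w)$ $k$-matches $y$ for every run of $R$ with input $w$ and output $y$. We call $L$ the \emph{lag}. A tracker for $\calT$ is a tracker for all its initial runs. We say that $\calT$ is \emph{$k$-trackable} if it is balanced and has a $(k,L)$-tracker for some $L$.
\end{definition}

The lag of a tracker can always be increased, by truncating its values.

\begin{lemma}\label{lem:tracker}
If $\opt(\calT)\le k$, then $\calT$ is $k$-trackable. Conversely, let $\calT$ be functional and balanced, with a $(k,L)$-tracker. Then some sequential transducer with $2^{\mathrm{poly}(|\calT|,k,L)}$ states is within distance $k$ of $\calT$.
\end{lemma}
\begin{proof}
Let $\calD$ be sequential and within distance $k$. An initial run of $\calT$ with input $w$ and output $y$ reaches a final state after fewer than $n$ further letters. Hence $\calD$ has a run on $w$, its output $o(w)$ $k$-matches an extension of $y$, and $\big||o(w)|-|y|\big|\le c$ for a constant $c$. So $\calT$ is balanced, and $\gamma(w)=o(w)[..t(w)-L]$ is a $(k,L)$-tracker for $L=\max(c,k)$.

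Conversely, let $\gamma$ be a $(k,L)$-tracker, with $L\ge k$. For a live word $w$ and a word $x$ of length $|\gamma(w)|$, the \emph{signature} of $(w,x)$ is the set of triples
\[
\big(q,\ \text{table of }(x,y[..|x|]),\ y(|x|,|y|]\big)
\]
over all initial runs on $w$, where $q$ is the last state of the run and $y$ is its output. The signature determines whether $x$ $k$-matches all these outputs, whether $wa$ is live, and the number $|\gamma(wa)|-|x|=\max(0,t(wa)-|x|-L)$. Together with $a$ and a word $s$ of that length, it determines the signature of $(wa,xs)$.

Take as states the signatures of the pairs $(w,\gamma(w))$, and fix a representative $w$ for each. On a letter $a$, write the word $s$ with $\gamma(wa)=\gamma(w)s$ and move to the signature of $(wa,\gamma(wa))$. By induction, after reading $u$ and writing $x$, this machine is in the signature of $(u,x)$. So $x$ $k$-matches the output of every initial run on $u$.

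Only now do we use functionality. If a run on $u$ with output $y$ ends in a final state $q$, the signature provides a word $s$ such that $y=y's$ and $d(x,y')\le k$. The final output $s\lambda(q)$ then gives distance at most $k$. Moreover, initial runs with the same input and last state have the same output. A signature therefore has at most $n$ triples, each of size polynomial in $|\calT|$, $k$ and $L$.
\end{proof}

The next notion is an analogue of Littlestone's mistake trees~\cite{Littlestone}.

\begin{definition}[Fork]
An \emph{$r$-fork} with error $k$ and margin $L$ consists of words $x_\sigma\in B^*$ for $\sigma\in\{0,1\}^{\le r}$, and of initial runs with inputs $w_\sigma$ and outputs $y_\sigma$ for $\sigma\in\{0,1\}^{<r}$. We require that $\sigma\mapsto x_\sigma$ and $\sigma\mapsto w_\sigma$ are $\preceq$-monotone, that $x_{\sigma0}$ and $x_{\sigma1}$ are distinct words of equal length that both $k$-match $y_\sigma$, and that $t(w_\sigma)\ge|x_{\sigma0}|+L$.
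\end{definition}

\begin{lemma}\label{lem:fork}
Let $K=2(k+k')$. If the runs of an $r$-fork with error $k$ and margin $L+K$ have a $(k',L)$-tracker $\gamma$, then $r\le(2K+1)(K+1)$.
\end{lemma}
\begin{proof}
Let $z_\sigma=\gamma(w_\sigma)$ and $b\in\{0,1\}$, so that $|z_\sigma|\ge|x_{\sigma b}|+K$. The word $x_{\sigma b}$ is within $k$ of a prefix of $y_\sigma$, and $z_\sigma$ is within $k'$ of a prefix that is at least as long. By \Cref{prop:basic}, $x_{\sigma b}$ is within $k+k'$ of a prefix of $z_\sigma$. So it $K$-matches $z_\sigma$ for the distance $d_l$.

For $|z|\ge|x|+K$, define
\[
\Phi(x,z)=\sum_{\delta=-K}^{K}\min\big(K+1,\ d_l(x,z[..|x|+\delta])\big).
\]
Extending $z$ does not change $\Phi$. Extending $x$ decreases no term, by \Cref{prop:basic}; this is the classical monotonicity along diagonals~\cite{Ukkonen}.

Suppose that $|z|>|x|+K$ and that the least $d_l$-distance from $x$ to a prefix of $z$ is $\mu\le K$. Let $z'$ attain it, and let $c$ be the next letter of $z$. For every letter $a\ne c$,
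\[
d_l(xa,z'c)=1+\min\big(d_l(x,z'),\,d_l(x,z'c),\,d_l(xa,z')\big)\ge\mu+1,
\]
where the third term is bounded using \Cref{prop:basic}. So $\Phi(xa,z)>\Phi(x,z)$ for all letters $a$ but at most one.

Applying this to $x=x_{\sigma0}\wedge x_{\sigma1}$ and $z=z_\sigma$, we get $\Phi(x_{\sigma b},z_\sigma)>\Phi(x_\sigma,z_\sigma)$ for some $b$. Hence $\Phi$ increases $r$ times along some branch, while $0\le\Phi\le(2K+1)(K+1)$.
\end{proof}

We also need a version with polynomial bounds of the characterisation in~\cite{FJMS}. Condition (P2) below corresponds to their approximate and Hamming twinning properties, and (P3) to their strongly connected twinning property. The construction of the tracker follows their idea of switching between runs a bounded number of times. The proof of (P2) is a quantitative form of the conjugacy arguments of~\cite{AMS,AMSconj}.

\begin{proposition}\label{prop:finite}
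If $\calT$ is $k$-trackable for some $k$, then the following conditions hold.
\begin{description}
\item[(P1)] $\calT$ is balanced.
\item[(P2)] If $y,y'$ are outputs of initial runs on the same input, then $d(y[..m],y'[..m])\le D$ for all $m\le\min(|y|,|y'|)$.
\item[(P3)] If two runs from a state $p$ on the same input stay in the strongly connected component (SCC) of $p$, their outputs $z_0,z_1$ agree up to position $\min(|z_0|,|z_1|)-3C$.
\end{description}
Conversely, these conditions imply that $\calT$ has a $(\kappa,3C)$-tracker. They can be checked in polynomial space.
\end{proposition}
\begin{proof}
Let $\calT$ be balanced with a $(k,L)$-tracker.

\subparagraph*{Condition (P2)}
Comparing both outputs with the tracker gives (P2) with $D_0=4k+2(L+C)$ in place of $D$. We improve this constant. The two runs form a path of $\calT\times\calT$, made of at most $n^2$ segments inside SCCs joined by single transitions. Consider a segment that starts in a state $s$, reached with outputs $o,o'$. We claim that its outputs $y,y'$ satisfy $y[i]=y'[i+\delta]$ whenever both are letters, for some $\delta$ with $|\delta|\le5C^2$, and that $\delta=|o|-|o'|$ works if $d=d_h$.

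Take any cycle at $s$ with nonempty outputs. These have equal length, and repeating them gives two periodic bi-infinite words $Y,Y'$. When the cycle is iterated often enough, $D_0$ edits leave some full period deep inside the iterated part untouched, and displace it by at most $D_0$. Hence there is a \emph{shift} $\delta$ with $|\delta|\le D_0+C$ and $Y[i]=Y'[i+\delta]$ for all $i$. For $d_h$ there is no displacement, so $\delta=|o|-|o'|$.

Complete the segment to a cycle $c$ at $s$. If its outputs are empty, or if $d=d_h$, the claim follows. Otherwise there is a cycle $c_1$ at $s$ whose first output $\alpha$ satisfies $0<|\alpha|\le2C$. Let $\alpha_0$ be the primitive root of $\alpha$. If the first output of $c$ is in $\alpha_0^*$, we reduce the shift of $c$ modulo $|\alpha_0|$ and are done.

If not, let $c_2$ be a shortest cycle at $s$ whose first output $\beta$ is not in $\alpha_0^*$. A product with the automaton for $\alpha_0^*$ gives $|\beta|\le C(2C+1)$. Consider $Y,Y',\delta$ for the cycle $c_1^Nc_2c_1^Nc$, with $N$ large compared to $D_0+C$. Call $i$ a \emph{break} of $Y$ if $Y[i]\ne Y[i+|\alpha|]$. As $\alpha\beta\ne\beta\alpha$, the word $Y$ has a break $i$ in the interval $((N-1)|\alpha|,\,N|\alpha|+|\beta|]$. Then $i+\delta$ is a break of $Y'$. All breaks of $Y'$ within $D_0+C$ of this interval lie inside it. So $|\delta|\le|\alpha|+|\beta|\le5C^2$. The cycle contains our segment, which proves the claim.

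If $d\ne d_h$, the two outputs of a segment are thus within $2C+10C^2$ insertions and deletions. Summing over the path, and cutting the longer output to the length of the shorter, costs at most $n^2(12C^2+2M)+C\le D$. \Cref{prop:basic} handles smaller $m$. If $d=d_h$, there is no mismatch at a position that both runs write during the same segment. This leaves at most $n^2(2C+M)\le D$ positions.

\subparagraph*{Condition (P3)}
Suppose that $z_0,z_1$ first differ at a position $i\le\min(|z_0|,|z_1|)-3C$. When both runs have just written position $i$, the first has written at most $i+C+M$ letters. It then writes at least $n^2M$ more, so the two runs later traverse a synchronised cycle with nonempty outputs. By iterating it, we may assume $|z_0|\ge i+C+L+2(k+1)$.

Let $v$ be the common input, and complete the two runs to cycles $c_0,c_1$ at $p$. Let $u_\sigma$ and $o_\sigma$ be the input and output of a fixed initial run to $p$ followed by the cycles listed in $\sigma\in\{0,1\}^*$. Put $w_\sigma=u_\sigma v$, $y_\sigma=o_\sigma z_0$, $x_\epsilon=\epsilon$ and $x_{\sigma b}=o_\sigma\cdot z_b[..i]$. This gives forks of every depth with error $1$ and margin $L+2(k+1)$, contradicting \Cref{lem:fork}.

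\subparagraph*{The converse}
Order the SCCs of $\calT$ topologically. Along an input, the first SCC $S$ that contains a currently reachable state can only move forward. When $S$ becomes first, list one initial run to each currently reachable state of $S$. While $S$ remains first, the \emph{leader} is the earliest listed run that still has a continuation inside $S$. It exists because no new run can enter $S$. The input is thereby cut into at most $n$ phases with a constant leader.

By (P3), the continuations of the leader inside $S$ on input $w$ agree up to position $t(w)-3C$. Let $\gamma$ copy its new letters from them, at the same positions. What $\gamma$ writes in a phase is then the factor, at the same positions, of the output of one run on the last prefix of that phase. By (P2) and \Cref{prop:basic}, it is within $D$ of the corresponding factor of any other run. Summing over the phases gives an error of at most $nD=\kappa$.

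\subparagraph*{Checking the conditions}
A violation is found by guessing two runs on the fly. For (P1) we store the length difference. For (P2) we store the surplus of the longer output, and the table of the prefixes of equal length with $D$ in the role of $k$. For (P3) we store the surplus until the first mismatch, and then a counter.
\end{proof}

\section{Optimal determinisation of rational functions}

We now state the main result. Recall that the threshold determinisation problem asks whether $\opt(\calT)\le k$.

\begin{theorem}\label{thm:main}
The following holds for functional transducers $\calT$ and each $d\in\{d_h,d_{lcs},d_l,d_{dl}\}$.
\begin{enumerate}
\item For every fixed $k$, the threshold determinisation problem is \NL-complete.
\item If $k$ is part of the input, in unary or binary, the problem is \PSpace-complete.
\item The value $\opt(\calT)$ is infinite or at most $15n^7M^3$, and it is computable in polynomial space.
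\item If $\opt(\calT)$ is finite, one can construct a sequential transducer of doubly exponential size that attains it. Doubly exponential size is necessary in the worst case.
\end{enumerate}
\end{theorem}

By \Cref{lem:tracker}, we have to decide whether $\calT$ is $k$-trackable. We treat fixed $k$ in \Cref{sec:fixed}, arbitrary $k$ in \Cref{sec:pspace}, and the lower bounds in \Cref{sec:lower}.

\subparagraph*{Games and ranks}
Both upper bounds use a game of the following shape. In each round Adam extends the input, and Eve extends her output word by a number of letters fixed by Adam's move. Some positions are \emph{lost}, and Eve wins if she never reaches one. If she has no winning strategy then Adam has one. By K\"onig's lemma, the positions consistent with it form a finite tree, whose leaves are the lost positions.

We give each node a \emph{rank}, a variant of the Strahler number (see~\cite{ELS}). Leaves have rank $-1$. Let $r$ be the largest rank among the children of an inner node. That node has rank $r$ if $r\ge0$ and only one child has rank $r$, and it has rank $r+1$ otherwise. Thus \emph{all children of a node but at most one have smaller rank}. Also, below a node of rank at least $r\ge1$ there are two siblings of rank at least $r-1$. They are distinct replies to the same move, and they are not lost. By induction, a root of rank at least $r$ yields an $r$-fork. \Cref{lem:fork} will therefore bound the rank, and both proofs proceed by induction on it.

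\subsection{Determinisation for a fixed threshold}\label{sec:fixed}

We begin with a Ramsey-type property of edit distances.

\begin{lemma}\label{lem:diagonal}
For every $k$ there is a computable $N_k$ with the following property. Let $N\ge N_k$ and $0\le\tau_1\le\dots\le\tau_N$. For $i\in[N]$, let $x_i,s_i,y_i$ be words over any alphabet with $|x_i|\ge\tau_N$ and $|y_i|\ge\tau_i+|s_i|+k$. If $x_j[..\tau_i]s_i$ $k$-matches $y_i$ for all $j<i$, then $x_i[..\tau_i]s_i$ $k$-matches $y_i$ for some $i$.
\end{lemma}
\begin{proof}
We first prove the following statement, for infinite words $x_i$ and arbitrary finite words $s_i,y_i$ over an alphabet of $b$ letters.
\begin{quote}
$(*)$ If $N$ is large in terms of $k$ and $b$, and $d(x_j[..\tau_i]s_i,y_i)\le k$ for all $j<i$, then $d(x_i[..\tau_i]s_i,y_i)\le k$ for some $i$.
\end{quote}
We use induction on $k$. For $j<i$ let $p(j,i)=|x_j[..\tau_i]s_i\wedge y_i|$, and call the pair \emph{late} if $p(j,i)\ge\tau_i-k-1$. By Ramsey's theorem we may assume that all pairs are late or that none is. For $k=0$ all are late.

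If all pairs are late, the words $x_j$ with $j<N$ agree up to position $\tau_N-k-1$. If $N-1>b^{k+1}$, two of them, $x_j$ and $x_i$ with $j<i$, agree up to position $\tau_N$. This $i$ is as required.

Suppose that no pair is late, so that $p(j,i)=|x_j\wedge y_i|$. Cancel the common prefix $\pi$ and take the first pair of pieces other than $(\epsilon,\epsilon)$ given by \Cref{prop:basic}. We obtain
\[
x_j[..\tau_i]s_i=\pi\alpha\xi,\qquad y_i=\pi\beta\zeta,\qquad |\alpha|,|\beta|\le k+1,\qquad d(\xi,\zeta)\le k-c,
\]
where $c=d(\alpha,\beta)\ge1$ and $\pi\alpha\preceq x_j[..\tau_i]$. By Ramsey's theorem we may assume that $(\alpha,\beta)$ is the same for all pairs. By the canonical Ramsey theorem~\cite{ER}, we may further assume that $p(j,i)$ is constant, depends only on $i$, depends only on $j$, or is injective. The last case is impossible: for $j<j'<i<i'$, the least of the four common prefix lengths between $x_j,x_{j'}$ and $y_i,y_{i'}$ occurs at least twice. Discard the first and the last index.

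If $p$ depends only on $i$, or is constant, let $y_i'$ be $y_i$ with the above occurrence of $\beta$ replaced by $\alpha$. Then $d(x_j[..\tau_i]s_i,y_i')\le k-c$ for all $j<i$, and $d(y_i',y_i)\le c$. We conclude by induction and the triangle inequality.

If $p$ depends only on $j$, let $x_j'$ be $x_j$ with the above occurrence of $\alpha$ replaced by $\beta$, and let $\tau_i'=\tau_i+|\beta|-|\alpha|$. Then $d(x_j'[..\tau_i']s_i,y_i)\le k-c$ for all $j<i$. Moreover $d(x_i[..\tau_i],x_i'[..\tau_i'])\le c$, by removing equally many letters from long prefixes of $x_i$ and $x_i'$. We conclude in the same way, which proves $(*)$.

Now suppose that the conclusion of the lemma fails for every $i$. By removing loops of $\calM_k$, the match word of $x_i[..\tau_i]s_i$ against $y_i$ has a subsequence outside $\calL_k$ of length less than $|\calM_k|$, the number of states. Map the alphabet uniformly at random to $b=2|\calM_k|(2k+1)$ letters. With probability at least $1/2$ the sets in this subsequence are unchanged, and then matching still fails, by \Cref{lem:match}. So some map preserves the failure for at least half of the indices, and we keep those. A letter-to-letter map does not increase $d$, so the hypothesis is preserved. By Ramsey's theorem we may assume that the matched prefix of $y_i$ has length $\tau_i+|s_i|+\eta$, with the same $\eta\in[-k,k]$ for all $j<i$. Applying $(*)$ to these prefixes gives a contradiction.
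\end{proof}

\begin{theorem}[Helly property]\label{thm:helly}
For every $k$ there is a computable $h$ such that, for every $\calT$ and every $L\ge4k$, the following holds. If every set of at most $h$ initial runs has a $(k,L-4k)$-tracker, then $\calT$ has a $(k,L)$-tracker.
\end{theorem}
\begin{proof}
Consider the following game on pairs $(w,x)$, starting from $(\epsilon,\epsilon)$. Adam chooses a live word $w'\succeq w$ with $t(w')\ge|x|+1+L$, and Eve chooses a letter $b$. The new position $(w',xb)$ is lost if $xb$ fails to $k$-match the output of some initial run on $w'$. A winning strategy for Eve gives a $(k,L)$-tracker: let $\gamma(w)$ be her answer when Adam plays, for $j=1,\dots,t(w)-L$, the shortest prefix of $w$ on which $t$ is at least $j+L$.

Suppose that $\calT$ has no $(k,L)$-tracker, and take the tree of a winning strategy for Adam. Let $r_0=(8k+1)(4k+1)$. If the root has rank above $r_0$, there is an $(r_0+1)$-fork with error $k$ and margin $L$. By \Cref{lem:fork}, its fewer than $2^{r_0+1}$ runs have no $(k,L-4k)$-tracker, and we are done.

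From now on, ``tracker'' means $(k,L)$-tracker. A set $R$ of runs \emph{refutes} $(w,x)$ if no tracker $\gamma$ for $R$ satisfies $x\preceq\gamma(w)$. We show that every node of rank at most $r$ is refuted by at most $h_r$ runs, where $h_r$ is computable from $k$ and $r$. This suffices, because a set that refutes the root has no tracker of lag $L$, and hence none of lag $L-4k$.

We can take $h_{-1}=1$. Let $(w_0,x_0)$ have rank $r\ge0$, and put $g=h_{r-1}$.

\subparagraph*{Reduction to one branch}
From $(w_0,x_0)$, follow children of maximal rank down to a leaf $(w^*,x^*)$. Write $\tau(v)=\max(0,t(v)-L)$, and let $X$ be the set of words of length $\tau(w^*)$ that extend $x_0$. Every $x\in X$ either extends $x^*$ or leaves the branch at a node of rank less than $r$, whose input is a prefix of $w^*$. In both cases there is a set $R$ of at most $g$ runs that has no tracker with $\gamma(w^*)=x$.

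Partition $R$ into classes $R_v$, for $v\preceq w^*$, according to the longest common prefix $v$ of the input of the run and $w^*$. Say that $(v,R_v)$ \emph{excludes} a word $x'\in X$ if no tracker for $R_v$ has $\gamma(v)=x'[..\tau(v)]$. Some class excludes $x$. Otherwise, choose for each $v\preceq w^*$ a tracker $\gamma_v$ for $R_v$ with $\gamma_v(v)=x[..\tau(v)]$. Then $u\mapsto\gamma_{u\wedge w^*}(u)$ is a tracker for $R$ that maps $w^*$ to $x$.

Among the classes obtained for the various $x$, choose a minimal family $(v_1,R_1),\dots,(v_N,R_N)$ that excludes all of $X$. The union of the $R_i$ refutes $(w_0,x_0)$ and has at most $gN$ runs. It remains to bound $N$ in terms of $k$ and $g$.

\subparagraph*{Bounding the family}
Order the family so that the numbers $\tau_i=\tau(v_i)$ are non-decreasing. By minimality, for each $j$ there is a word $x_j\in X$ that is excluded only by $(v_j,R_j)$. For $j<i$, choose a tracker $\gamma_{ji}$ for $R_i$ with $\gamma_{ji}(v_i)=x_j[..\tau_i]$. List the runs of $R_i$, with repetitions, as having inputs $w_{i,a}$ and outputs $y_{i,a}$ for $a\in[g]$. Write $\gamma_{ji}(w_{i,a})=x_j[..\tau_i]\,s_{j,i,a}$.

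For each $a$, the part of the match word against $y_{i,a}$ that comes from $s_{j,i,a}$ acts on the states of $\calM_k$. Colour the pair $(j,i)$ by these $g$ transformations. If $N$ is large in terms of $k$ and $g$, Ramsey's theorem gives a monochromatic set of $gN_k+1$ indices. Let $j_0$ be its least element, let $J$ be the set of the others, and put $s_{i,a}=s_{j_0,i,a}$. Since the colours agree, $x_j[..\tau_i]s_{i,a}$ $k$-matches $y_{i,a}$ for all $j<i$ in $J$ and all $a$.

For each $a$, \Cref{lem:diagonal} shows that $x_i[..\tau_i]s_{i,a}$ fails to $k$-match $y_{i,a}$ for fewer than $N_k$ indices $i\in J$. (A word that fails is nonempty, so the length hypothesis follows from $L\ge k$.) Hence some $i\in J$ fails for no $a$. Overwrite the first $\tau_i$ positions in the values of $\gamma_{j_0i}$ with the letters of $x_i$. The result is a tracker for $R_i$ that maps $v_i$ to $x_i[..\tau_i]$. This contradicts the fact that $(v_i,R_i)$ excludes $x_i$.
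\end{proof}

We now turn the Helly property into a forbidden pattern. Fix $h$ as in \Cref{thm:helly}, and let
\[
m=2^{|\calM_k|^h},\qquad L_1=M\big((n+1)^h+1+m(2C+2k+1)\big).
\]
For fixed $k$, the numbers $h$ and $m$ are constants and $L_1$ is polynomial in $|\calT|$.

\begin{definition}[$k$-Twinning Property]
An \emph{obstruction with margin $L\ge k$} consists of initial runs $\rho_1,\dots,\rho_h$, with outputs $y_1,\dots,y_h$, and a list of at most $m$ \emph{checkpoints} $(P_j,i_j)$, with $\varnothing\ne P_j\subseteq[h]$ and $i_j\ge1$, such that:
\begin{enumerate}
\item if $j<j'$ and $P_j\cap P_{j'}\neq\varnothing$, then $i_j<i_{j'}$;
\item each $\rho_a$ with $a\in P_j$ writes at least $i_j+L$ letters on the longest common prefix $w_j$ of the inputs of these runs;
\item for every choice of letters $b_j\in B$, there is $a\in[h]$ such that the word $\big(\Gamma(b_j,y_a,i_j)\big)_{j:\,a\in P_j}$ is not in $\calL_k$.
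\end{enumerate}
We say that $\calT$ satisfies the \emph{$k$-twinning property} if it is balanced and has no obstruction with margin $L_1$.
\end{definition}

\begin{lemma}\label{lem:ktp}
A transducer is $k$-trackable if and only if it satisfies the $k$-twinning property.
\end{lemma}
\begin{proof}
($\leftarrow$) Suppose that $\calT$ has no $(k,L_1+4k)$-tracker. By \Cref{thm:helly}, some $h$ runs, not necessarily distinct, have no $(k,L_1)$-tracker. Consider each position $i\ge1$ and each prefix $v$ of one of their inputs that is minimal with $t(v)\ge i+L_1$. Form the checkpoint $(P,i)$, where $P$ indexes the runs whose input extends $v$, and sort the checkpoints by $i$. A tracker for the $h$ runs amounts to a choice of one letter per checkpoint, so the three conditions hold by \Cref{lem:match}.

To shorten the list, associate with each of its prefixes the set of $h$-tuples of states of $\calM_k$ reached by some choice of letters. If a set occurs twice, deleting the checkpoints in between preserves the third condition. So $m$ checkpoints suffice.

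($\rightarrow$) For $L\ge k$, an obstruction with margin $L+C$ rules out a $(k,L)$-tracker $\gamma$. Indeed, the letters $b_j=\gamma(w_j)[i_j]$ would give, for each $a$, a subsequence of a word in $\calL_k$. It therefore suffices to show that, in a balanced transducer, margin $L_1$ can be pumped to any margin. We increase the margin of one checkpoint $j$ without decreasing the others.

Fix $a_0\in P_j$. On the prefixes of $w_j$, the output length of $\rho_{a_0}$ takes at least $L_1/M$ values greater than $i_j$. More than $(n+1)^h$ of them are at distance greater than $C+k$ from all checkpoint positions. For a prefix realising each such value, record the states of the $h$ runs, with $\bot$ for a run whose input does not extend the prefix. Two of these prefixes, $u$ and $ue$, have the same record. Let $U$ index the runs whose input extends $ue$. They all loop on $e$, and by balance their loops write the same number $p>0$ of letters. In each of them, insert $N$ more copies of the loop right after $ue$.

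Let $\omega$ be the output length of $\rho_{a_0}$ on $ue$. The insertions take place within $C$ of position $\omega$, so they cut no checkpoint window. Suppose that $P_{j'}$ meets $U$ and $i_{j'}>\omega$. Then $w_{j'}$ extends $ue$, so $P_{j'}\subseteq U$, and we increase $i_{j'}$ by $Np$. All other checkpoints keep their positions. The windows and their order along each run are preserved, and no margin decreases. Since $P_j\subseteq U$ and $i_j<\omega$, the margin of checkpoint $j$ grows by $Np$.
\end{proof}

\begin{lemma}\label{lem:nl}
The $k$-twinning property is decidable given $\calT$ and $k$, and it is in \NL{} for every fixed $k$.
\end{lemma}
\begin{proof}
As \NL{} is closed under complement, we search for a violation. Imbalance is detected by guessing two runs and keeping one counter.

For a balanced transducer, guess the sets $P_j$, and then guess the $h$ runs in parallel, one input letter at a time. Store their current states, which of them have read the same input so far, and the differences between the output lengths of such runs. For each $j$, guess the last moment at which no run of $P_j$ has written a letter of its window at $i_j$. At that moment, guess the differences between $i_j$ and the output lengths of these runs, consistently with the stored differences. They are at most $C+M+k$. Update these counters until all the runs of $P_j$ have reached position $i_j+L_1$, and check that their inputs agree up to that point. Record the windows, and check the order in which each run passes its checkpoints. Finally, test the third condition by trying all letters $b_j$.

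For fixed $k$, this uses a constant number of states, letters and polynomially bounded counters. All the constants are computable from $k$.
\end{proof}

\subsection{Determinisation for an arbitrary threshold}\label{sec:pspace}

In this subsection $\calT$ is functional. By \Cref{lem:tracker} and \Cref{prop:finite}, $\opt(\calT)=\infty$ if one of (P1)--(P3) fails, and $\opt(\calT)\le\kappa$ otherwise. We may thus assume that (P1)--(P3) hold and that $k\le\kappa$. Put $K=2(k+\kappa)$ and $\Lambda=4C+K$. All these numbers are polynomial in $|\calT|$.

\subparagraph*{The loop game}
All initial runs on $w$ that end in a state $q$ have the same output $y_q(w)$. A \emph{configuration} is a pair $(w,S)$, where $S$ is a nonempty set of states reachable on $w$. Its \emph{successors} are the configurations $(wv,S')$ in which every state of $S'$ is reachable from $S$ on $v$. Its \emph{height} is $H=\min_{q\in S}|y_q(w)|$. Its \emph{tail} maps each $q\in S$ to the part of $y_q(w)$ after position $H-\Lambda-k$, blanks included.

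The configuration is \emph{pumpable} if there is a word $e$ such that every $q\in S$ has a loop on $e$, and $(we,S)$ has the same tail and a greater height. Such a tail has no blanks, so $H\ge\Lambda+k$. Tails have polynomial size. The tail determines whether a configuration is pumpable, and it determines the tails and height increments of the successors.

A position of the \emph{loop game} is a triple $(w,S,x)$, initially $(\epsilon,I,\epsilon)$. Adam chooses a pumpable successor $(w',S')$, of height $H'$ say, and Eve extends $x$ to a word $x'$ of length $H'-\Lambda$. The new position is lost if $x'$ fails to $k$-match $y_q(w')$ for some $q\in S'$. Eve also wins if Adam cannot move.

\begin{lemma}\label{lem:game}
If $\calT$ is $k$-trackable, then Eve wins the loop game. If she wins it, then $\calT$ has a $(k,L)$-tracker with $L\le2^{\mathrm{poly}(|\calT|)}$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a tracker with error $k$. At a position $(w,S,x)$ of height $H$, Eve maintains a word $\tilde w$ such that $(\tilde w,S)$ has the same tail as $(w,S)$, and some height $\tilde H$. She also maintains an increasing map $\iota:[|x|]\to[|\gamma(\tilde w)|]$ with $\iota(i)\le i+\tilde H-H$. The invariant is that $x[i]=\gamma(\tilde w)[\iota(i)]$ and that, for all $q\in S$, the window of $y_q(w)$ at $i$ equals the window of $y_q(\tilde w)$ at $\iota(i)$. The match word of $x$ against $y_q(w)$ is then a subsequence of that of $\gamma(\tilde w)$ against $y_q(\tilde w)$. By \Cref{lem:match}, the position is not lost.

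Suppose that Adam moves to $(wv,S')$, of height $H'$ and pumpable by $e$. Eve sets $\iota(i)=i+\tilde H-H$ for $|x|<i\le H'-\Lambda$. For $q\in S'$, the new windows agree in $y_q(wv)$ and $y_q(\tilde wv)$ because the tails were equal. The old windows are inherited from a predecessor of $q$ in $S$. She then replaces $\tilde w$ by $\tilde wve^N$, with $N$ so large that $\gamma$ has written position $\iota(H'-\Lambda)$, and copies her new letters from $\gamma$. The loops only extend the outputs and keep the tail, so the invariant is restored.

Conversely, suppose that Eve wins. For an integer $J$ and a given input, let $w_j$ be its shortest prefix with $t(w_j)\ge jJ$. Depending only on $w_j$, fix an initial run on $w_j$ to each reachable state. At each time between $w_{j-1}$ and $w_j$, these runs give a tuple of states, and hence a configuration. The heights of these configurations grow from at most $(j-1)J+2C+M$ to at least $jJ$, in steps of at most $M$. There are only exponentially many tuples and tails. So, for a suitable exponential $J$, two of these times have the same tuple, the same tail and different heights. The earlier one gives a pumpable configuration $c_j$.

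Every state reachable on an extension $w$ of $w_j$ is reachable through $c_j$. Therefore $c_1,c_2,\dots$ are legal moves for Adam, and Eve's word $x_j$ after $c_j$ $k$-matches every $y_q(w)$. Also $|x_j|\ge(j-1)J-\Lambda$. Let $x_0=\epsilon$ and $L=2J+\Lambda$. We obtain a $(k,L)$-tracker by setting $\gamma(w)=x_j[..t(w)-L]$ when $jJ\le t(w)<(j+1)J$.
\end{proof}

\subparagraph*{Compressing the moves}
Adam's moves can be too long to store, so we replace them by short ones. Let $Z=(z_q)_q$ be a tuple of at most $n$ words of the same length $m$. The \emph{effect} of $x\in B^m$ on $Z$ is the tuple of the tables of the pairs $(x,z_q)$. Two tuples are \emph{equivalent} if every effect on either of them has an effect on the other below it. Equivalent tuples have the same minimal effects. Equivalence is preserved by componentwise concatenation, and by deleting or duplicating components.

\begin{lemma}\label{lem:kernel}
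A tuple whose components are pairwise within distance $D$ is equivalent to a tuple of words of length polynomial in $n$, $k$ and $D$.
\end{lemma}
\begin{proof}
Take a script of at most $D$ operations from each component to the first one. These scripts cut $[m]$ into $O(nD)$ intervals, each of which is a single position or has a constant displacement in each script. We treat the intervals separately. So we may assume that there are a word $z$ of length $m+2D$ and shifts $s_q\in[0,2D]$ with $z_q[i]=z[i+s_q]$. We show that if $m$ exceeds a polynomial bound, then a shorter word $z'$, with the same shifts, gives an equivalent tuple.

Given $x$, choose a lightest path for each $q$ and each pair of ports joined by a path of weight at most $k$. We subdivide edges of weight zero into unit steps. An edge $(i,j)\to(i',j')$ of positive weight \emph{touches} the integers of $[i,i']$. The chosen paths touch at most $E=n(\ell+1)^4k(k+2)$ integers. Every chosen path crosses an untouched interval $[a,a']\subseteq(\ell,m-\ell)$ along a diagonal. So it has an \emph{offset} $o\in[-k,2D+k]$ such that $x[i]=z[i+o]$ for $a<i\le a'$. Put
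\[
R=2D+2k,\qquad W=(E+2)(R+1)+2D+2\ell+2,\qquad V=\ell+(E+1)(W+1).
\]

\emph{Case 1: $z$ has a factor of length $W$ with a period $p\le R$.} Let $z'$ be obtained by removing $p$ consecutive letters of this factor. In each of $z$ and $z'$, the periodic factor occupies positions $(b,b+W']$ with $W'\ge W-R$. For any $x$, the interval $[b+\ell+1,\,b+W'-2D-\ell-1]$ contains an untouched interval $[a,a+p]$. For every possible offset $o$, the factor at positions $(a+o,a+o+p]$ lies inside the periodic factor. Deleting it turns $z$ into $z'$, and duplicating it turns $z'$ into $z$. Accordingly, delete or duplicate $x(a,a+p]$. Every chosen path becomes a path of the same weight between the same ports, and the recorded letters do not change. So the two tuples are equivalent.

\emph{Case 2: there is no such factor, and $m>2(V+R)+1$.} Let $z'$ be obtained by removing a letter that is not among the first or last $V+R$ letters of $z$. The argument uses only these common ends, so it is symmetric in $z$ and $z'$. We describe the passage from $z$ to $z'$, and write $\eta=|z'|-|z|$.

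Given $x$, there are untouched intervals of $W+1$ integers in $(\ell,V]$ and in $[m-V,m-\ell)$. All chosen paths have the same offset $o_1$ on the first one, because two different offsets would give a factor of length $W$ with a period at most $R$. Likewise they have the same offset $o_2$ on the second one. If no path was chosen, take $o_1=o_2=0$. Pick $a_1$ in the first interval and $a_2$ in the second. Between $a_1$ and $a_2$, every chosen path has weight at least $|o_1-o_2|$. For $d_h$ we have $o_1=o_2$.

Replace $x(a_1,a_2]$ by a word of length $a_2-a_1+\eta$ obtained from $z'(a_1+o_1,\,a_2+o_2+\eta]$ by removing or appending $|o_1-o_2|$ letters at the end. Each chosen path can now cross this part at cost $|o_1-o_2|$, and the rest of it is unchanged. The new effect is therefore below the old one.
\end{proof}

\begin{lemma}\label{lem:pspace}
The winner of the loop game can be computed in polynomial space.
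\end{lemma}
\begin{proof}
The \emph{summary} of a position $(w,S,x)$ consists of the tail of $(w,S)$ and the tables of $(x,y_q(w)[..|x|])$ for $q\in S$. It has polynomial size, and it determines whether the position is lost.

A move of Adam to $(w',S')$ is described by the new tail, a map $\pi:S'\to S$ choosing predecessors, and the tuple $Z=\big(y_q(w')(|x|,H'-\Lambda]\big)_{q\in S'}$. The new table of $q$ is a monotone function of the old table of $\pi(q)$ and of the effect of Eve's reply on $Z$. So the winner does not change if Eve must choose a minimal effect. We may then replace $Z$ by an equivalent tuple, which can be taken of polynomial length by (P2), \Cref{prop:basic} and \Cref{lem:kernel}. We obtain a game on summaries with the same winner, in which all moves have polynomial size.

\emph{Legal moves can be recognised in polynomial space.} For short tuples, equivalence and minimality of effects are tested by enumeration. To verify a move of Adam, guess the input letter by letter, together with the intermediate sets of states and predecessors. Store the current tail, the composed predecessor map, and a short tuple equivalent to the part of $Z$ produced so far. Each step re-indexes this tuple and appends some letters, after which we guess an equivalent short tuple again. One exists by \Cref{lem:kernel}, applied to the uncompressed tuple. Pumpability is verified by guessing $e$ and the loops letter by letter. Savitch's theorem removes the nondeterminism.

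\emph{If Adam wins, he wins with small rank.} Take the tree of a winning strategy on summaries. Realise each of his moves by an actual move, and each minimal effect by an actual reply. A root of rank $r$ then gives an $r$-fork with error $k$ and margin $\Lambda-C=3C+K$. Since $\calT$ has a $(\kappa,3C)$-tracker, \Cref{lem:fork} gives $r\le r_1$, where $r_1=(2K+1)(K+1)$.

Let $X_{-1}$ be the set of lost summaries. Let $X_r$ be the least superset of $X_{r-1}$ that contains every summary from which Adam has a move such that all replies lead to $X_r$, and all but at most one lead to $X_{r-1}$. Adam wins from every summary in $X_r$, and every node of rank at most $r$ is in $X_r$. So he wins if and only if the initial summary is in $X_{r_1}$.

Membership in $X_r$ is a reachability question. Repeatedly choose a move and one reply, check that all other replies lead to $X_{r-1}$, and continue from the chosen reply until $X_{r-1}$ is reached. By Savitch's theorem, this takes polynomial space plus the space for one test of membership in $X_{r-1}$. The recursion has polynomial depth, so the total space is polynomial.
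\end{proof}

\subsection{Lower bounds}\label{sec:lower}

The $2^{k+1}$ Hamming balls of radius $k$ in $\{0,1\}^{k+1}$ have no common point, but they have one as soon as any ball is removed (see~\cite{AJS}). We first transfer this example to all four distances. Let $G=6(k+1)$, and for $\beta\in\{0,1\}^{k+1}$ define
\[
\code(\beta)=0^G\hat\beta_10^G\hat\beta_2\cdots0^G\hat\beta_{k+1}0^G,
\]
where $\hat1=1$, and $\hat0$ is $\epsilon$ for $d_{lcs}$ and $0$ for the other distances. The distance between two codes is at most the number of bits in which their arguments differ.

\begin{lemma}\label{lem:code}
For every binary word $x$ with $|x|\ge(k+2)G$, there is $\beta$ such that $x$ $k$-matches no extension of $\code(\beta)$.
\end{lemma}
\begin{proof}
For $j\in[k+1]$, let $\beta_j=0$ if $x$ has a $1$ at a position in $[jG-k,jG+2k+1]$, and let $\beta_j=1$ otherwise. In $\code(\beta)$, a letter $\hat\beta_j=1$ lies at a position in $[jG+1,jG+k+1]$. Suppose that at most $k$ operations turn $x$ into a prefix of an extension of $\code(\beta)$. This prefix is long enough to contain all the letters $\hat\beta_j$, and no cell moves by more than $k$. If $\beta_j=0$, the $1$ of $x$ near $jG$ must be deleted or substituted. If $\beta_j=1$, the letter $\hat\beta_j$ must be written by an insertion or substitution. So some operation acts in each of the $k+1$ disjoint intervals $[jG-2k,jG+3k+1]$, a contradiction.
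\end{proof}

Let $(\calA_\beta)_{\beta\in\{0,1\}^{k+1}}$ be partial deterministic automata over an alphabet $\Sigma$, all of whose states are accepting. For $u\in\Sigma^*$ and $p\in\{0,1\}^{|u|}$, let $\langle u,p\rangle$ be the corresponding word over $\Sigma\times\{0,1\}$. With new letters $\triangleright$ and $\triangleleft_\beta$, define the partial function
\[
f\big({\triangleright}\,\langle u,p\rangle\,{\triangleleft_\beta}\big)=\code(\beta)\,p\qquad\text{for }u\in L(\calA_\beta).
\]
It is computed by a union $\calT_f$ of sequential transducers with disjoint domains, of size polynomial in the total size of the automata.

\begin{lemma}\label{lem:gadget}
We have $\opt(\calT_f)\le k$ if and only if $\bigcap_\beta L(\calA_\beta)$ is finite. If this intersection contains a word of length $N$, then every sequential transducer within distance $k$ of $f$ has at least $2^{N-O(k^2+k\log N+1)}$ states.
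\end{lemma}
\begin{proof}
Suppose that the intersection is finite. A sequential transducer can store its input until it reads an end marker or some $\calA_\beta$ blocks. In the first case it writes the exact value. In the second case it writes the code of the bitwise complement of $\beta$, and then copies $p$. Every $\beta'\ne\beta$ differs from this complement in at most $k$ bits. The domain is checked by running all the automata in parallel.

Conversely, let $\calD$ be sequential and within distance $k$, and let $u$ be in the intersection. The output $x$ of $\calD$ on ${\triangleright}\langle u,p\rangle$ $k$-matches $\code(\beta)p$ for every $\beta$. By \Cref{lem:code}, $|x|<(k+2)G$. Only boundedly many letters are written afterwards, so $|u|$ is bounded.

Finally, fix $\beta$ and a word $u$ of length $N$ in the intersection. The word $x$ and the state reached determine the complete output of $\calD$, and a given output is within distance $k$ of $\code(\beta)p$ for at most $O(N+kG)^k$ words $p$. There are $2^N$ words $p$ and fewer than $2^{(k+2)G}$ words $x$, which gives the bound.
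\end{proof}

We combine this with a counting device that Klein and Zimmermann~\cite{KZ} use for delay games. For $j\in[\nu]$, let $\mathcal C_j$ be the two-state automaton over $[\nu]$ that blocks when $j$ occurs twice with no larger letter in between. By induction on $\nu$, the longest word accepted by all of $\mathcal C_1,\dots,\mathcal C_\nu$ has length $2^\nu-1$.

\begin{proof}[Proof of \Cref{thm:main}]
\emph{Item 1.} Membership in \NL{} follows from \Cref{lem:tracker,lem:ktp,lem:nl}. For hardness, take a directed graph with a source and a target. Make the source initial, and turn each edge into a transition that reads its own letter and writes nothing. Attach to the target a transducer for the function $a^ib\mapsto a^i$, $a^ic\mapsto\epsilon$, which holds the only final states. If the target is unreachable, the function is empty and hence sequential. Otherwise the trimmed transducer is not balanced, and $\opt$ is infinite.

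\emph{Items 2 and 3.} The upper bounds follow from \Cref{prop:finite} and \Cref{lem:tracker,lem:game,lem:pspace}. To compute $\opt(\calT)$, we try all $k\le\kappa=15n^7M^3$.

For hardness we reduce from emptiness of the intersection of a list of deterministic automata over an alphabet $\Sigma_0$, which is \PSpace-complete~\cite{Kozen}. Let $\nu$ be least such that $2^\nu$ exceeds the product of their numbers of states, and let $\Sigma=(\Sigma_0\times[\nu])\cup\{\$\}$. Each given automaton reads the first components, allows $\$$ only in its accepting states, and restarts on $\$$. Each $\mathcal C_j$ reads the second components and restarts on $\$$. Now declare all states accepting, and repeat automata until their number is a power of two, $2^{k+1}$.

A common word of length $2^\nu$ contains $\$$, and the part before the first $\$$ gives a common word of the given automata. Conversely, a shortest common word of the given automata has length less than $2^\nu$. It can therefore be paired with a word accepted by all $\mathcal C_j$, followed by $\$$, and repeated at will. So the new intersection is finite if and only if the given one is empty, and \Cref{lem:gadget} completes the reduction. Here $k$ is logarithmic in the size of the instance, and the output alphabet is binary.

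\emph{Item 4.} For $k=\opt(\calT)$, \Cref{lem:game} gives a tracker of exponential lag, and \Cref{lem:tracker} turns it into a sequential transducer of doubly exponential size. One is found by enumeration, since the distance between two functional transducers is computable~\cite{AMS}. For the lower bound, apply \Cref{lem:gadget} to $\mathcal C_1,\dots,\mathcal C_\nu$ with $\nu=2^{k+1}$. The transducer $\calT_f$ has size polynomial in $\nu$, and $\opt(\calT_f)\le k$. Every optimal sequential transducer then has at least $2^{2^\nu-O(\nu\log\nu)}$ states.
\end{proof}

\section{Optimal determinisation of rational relations}

Approximate determinisation is extended to relations in~\cite{FJMS}, for the Levenshtein family. The sequential function must then be close to \emph{all} outputs on each input, as in our definition of $\opt$.

\begin{theorem}\label{thm:relations}
For transducers $\calT$ that need not be functional, and for each of the four distances, $\opt(\calT)$ is computable, and it is infinite or polynomially bounded in $|\calT|$. For every fixed $k$, deciding whether $\opt(\calT)\le k$ is \NL-complete.
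\end{theorem}
\begin{proof}
The only new difficulty is that one final output must serve several runs. We remove it by padding. Adding one state gives a transducer $\calT'$ for $\{(u\$^{j+1},v\#^j)\mid (u,v)\in R_\calT,\ j\ge0\}$, where $\$$ and $\#$ are new letters. We claim that $\opt(\calT)\le k$ if and only if $\calT'$ is $k$-trackable and, when $d=d_h$, any two outputs of $R_\calT$ on the same input have equal length.

If $g$ is within distance $k$ of $\calT$, then $u\$^{j+1}\mapsto g(u)\#^j$ is within distance $k$ of $\calT'$, and \Cref{lem:tracker} applies. The length condition is clearly necessary.

Conversely, take a $(k,L)$-tracker for $\calT'$ with $L\ge k$, and the machine built from it in the proof of \Cref{lem:tracker}. Let $j=L+C+k$, where $C$ refers to $\calT'$. After reading $u$, let the machine simulate $\$^{j+1}$ in its final output. For every $(u,v)\in R_\calT$, the complete output $x$ has length at least $|v|+k$ and $k$-matches $v\#^j$. So $d(x,v\#^i)\le k$ for some $i$. If $d\ne d_h$, erase every $\#$ from the output, which does not increase distances. If $d=d_h$, cut the final output so that the total length is the common length of the words $v$, and replace $\#$ by a fixed letter of $B$. The signature reached on $u$ determines where to cut. This proves the claim.

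When $\calT'$ is balanced, the length condition is checked in \NL{} with one counter. The theorem now follows from \Cref{prop:finite} and \Cref{lem:ktp,lem:nl}, none of which assumes functionality. Hardness is inherited from \Cref{thm:main}.
\end{proof}

\section{Future works}

Our bound on the number $h$ of runs in \Cref{thm:helly} comes from iterating Ramsey's theorem, so the algorithm for fixed $k$ is of theoretical interest only. The example of \Cref{sec:lower} shows that $h\ge2^{k+1}$, and we do not know whether a singly exponential bound holds.

For transducers that are not functional, with $k$ in the input, we have proved only that the threshold problem is decidable and \PSpace-hard. The loop game relies on each state carrying a single output, and the exact complexity in this case remains open.

Finally, the transducer of \Cref{lem:gadget} needs no storage for its input once one more error is allowed. It would be interesting to know in general how the size of a sequential approximation decreases as the permitted error grows beyond the optimum.

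\end{document}
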